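\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BMO}{\mathbf{BMO}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A Characterization of Bounded Commutators of\\ Schr\"odinger Riesz Transforms\\ for Arbitrary Nonnegative Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}\quad Let $L=-\Delta+V$ on $\R^n$, $n\geq1$, where $V$ is any nonnegative locally integrable function. For $1<p<2$ we prove that $[b,\nabla L^{-1/2}]$ is bounded on $L^p$ if and only if $b=\beta+a$, where $\beta\in\BMO$ and $|\nabla a|^2\leq CL$ in the sense of quadratic forms. The same is true for every $p$ interior to the interval on which $\nabla L^{-1/2}$ is bounded. These symbols also give bounded commutators with $VL^{-1}$, $V^{1/2}L^{-1/2}$ and $\nabla^2L^{-1}$ in the corresponding intervals. For reverse H\"older potentials of any order $q>1$, the condition says that $b$ has bounded mean oscillation on the cubes with $\ell(Q)^{2-n}\int_QV\leq1$. An example shows that the endpoint $p=2$ cannot be included for general $V$.

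{\bf 2020 MS Classification:} 42B20, \ 42B35, \ 47B47, \ 35J10

\section{Introduction}

Let $L=-\Delta+V$ on $\R^n$, $n\geq1$. Our only standing assumption is $0\leq V\in L^1_{loc}(\R^n)$. The operator $L$ is defined by the form
$$\E(u,v)=\int Du\cdot Dv,\qquad Du=(\nabla u,V^{1/2}u),$$
on $\V=\{u\in H^1:V^{1/2}u\in L^2\}$. Its Riesz transforms are
$$R_1=VL^{-1},\quad R_2=V^{1/2}L^{-1/2},\quad R_3=\nabla L^{-1/2},\quad R_4=\nabla^2L^{-1}.$$
Here $R_1f=\lim_{\tau\downarrow0}V(L+\tau)^{-1}f$ and $R_4=\nabla^2(-\Delta)^{-1}(I-R_1)$, while $DL^{-1/2}=(R_3,R_2)$ is an isometry on $L^2$. This paper is about the $L^p$ boundedness of $[b,R_j]=bR_j-R_jb$.

Recall that $V\in B_q$, $1<q<\infty$, if $V\not\equiv0$ and $((V^q)_Q)^{1/q}\leq CV_Q$ for every cube $Q$, where $f_Q$ is the mean of $f$ over $Q$. In that case $V\,dx$ is doubling. For $j=1,2,3$ put
$$p_j=\sup\{r\geq1: R_j\mbox{ is bounded on }L^r\},$$
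and put $p_4=p_1$. We quote the following facts from Auscher and Ben Ali. Part (a) is classical, and part (b) is due to Shen \cite{SH} when $n\geq3$ and $q\geq n/2$.

\begin{theorem}[\cite{AB}]\label{tA}
(a) $R_1$ is a positive contraction on $L^1$, and $R_2,R_3$ are bounded on $L^p$ for $1<p\leq2$.\\
(b) If $V\in B_q$, $q>1$, then $p_1>q$ and $p_2>2q$. Moreover $p_3>\max(2q,\frac{nq}{n-q})$ if $q<n$, and $p_3=\infty$ if $q\geq n$.
\end{theorem}

For $V=0$, Coifman, Rochberg and Weiss \cite{CRW} proved that $[b,R_3]$ is bounded on $L^p$ exactly when $b\in\BMO$. Guo, Li and Peng \cite{GLP} treated $n\geq3$, $V\in B_q$ with $q\geq n/2$, and $b\in\BMO$. Their main theorem, stated for the adjoints, bounds $[b,R_j]$, $j=1,2,3$, for $1<p\leq q$, $1<p\leq2q$ and (if $q<n$) $1<p\leq\frac{nq}{n-q}$ respectively. They also observed that $b\in\BMO$ is not necessary.

For the same potentials, Bongioanni, Harboure and Salinas \cite{BHS} bounded $[b,R_3]$ for $b$ in a larger class $\BMO_\infty(\rho)$. It consists of those $b$ for which there are $C,\theta$ with
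$$\frac1{|B|}\int_B|b-b_B|\leq C\Big(1+\frac r{\rho(x)}\Big)^\theta\quad\mbox{for all } B=B(x,r),$$
where $\rho(x)=\sup\{r:r^{2-n}\int_{B(x,r)}V\leq1\}$. See \cite{BHQ} for more general singular integrals, and \cite{KY,BDK} for necessary and sufficient conditions at the Hardy space endpoint. For general $V$, Duong and Yan \cite{DY} bounded $[b,R_2]$ and $[b,R_3]$ for $b\in\BMO$ and $1<p<2$. To our knowledge, the symbols for which $[b,R_3]$ is bounded on $L^p$ have not been identified, even for $V\in B_{n/2}$. We show that for every $V$ they form the following space.

\begin{definition}
A function $a\in H^1_{loc}$ belongs to $\Lambda_V$ if, for some $A\geq 0$,
\begin{equation}\label{e1}
\int|\nabla a|^2u^2\leq A^2\int\big(|\nabla u|^2+Vu^2\big),\qquad u\in C_c^\infty(\R^n).
\end{equation}
The least such $A$ is $\|a\|_{\Lambda_V}$. We set $\BMO_V=\BMO+\Lambda_V$, with
$$\|b\|_{\BMO_V}=\inf\{\|\beta\|_{\BMO}+\|a\|_{\Lambda_V}:b=\beta+a\}.$$
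\end{definition}

Under our assumption there is no slowly varying critical radius, and the kernel estimates of \cite{GLP,BHS} are not available. Our basic idea is to prove that $R_j$ carries exponentially little from one level set of $b$ to a distant one. For $R_2$ and $R_3$, a truncation of the semigroup $e^{-tL}$ reduces this to the same property of the maximal function of the semigroup.

Symbols are only assumed to be measurable and finite a.e. We call $[b,R]$ bounded on $L^p$ if $\|bRf-R(bf)\|_p\leq C\|f\|_p$ for every bounded $f$ that vanishes outside a bounded set on which $b$ is bounded. If $R$ is bounded on $L^p$, Fatou's lemma extends this to all $f$ with $f,bf\in L^p$. Our main result is the following.

\begin{theorem}\label{t1}
Let $n\geq1$ and $0\leq V\in L^1_{loc}(\R^n)$.\\
(i) If $b\in\BMO_V$, $j\in\{1,2,3,4\}$ and $1<p<p_j$, then
$$\|[b,R_j]f\|_p\leq C\|b\|_{\BMO_V}\|f\|_p.$$
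(ii) If one component of $[b,R_3]$ is bounded on $L^p$ for some $1<p<\infty$, with norm $\mathcal N$, then $b\in\BMO_V$ and $\|b\|_{\BMO_V}\leq C_n\mathcal N$.

In particular,
$$\|[b,\nabla L^{-1/2}]\|_{L^p\to L^p}\sim\|b\|_{\BMO_V},\qquad 1<p<p_3,$$
and for $1<p<2$ the constants depend only on $n$ and $p$.
\end{theorem}

By duality, the commutators with the operators $T_1=L^{-1}V$, $T_2=L^{-1/2}V^{1/2}$, $T_3=L^{-1/2}\nabla$ and $T_4=L^{-1}\nabla^2$ of \cite{GLP} are bounded for $p_j'<p<\infty$. For reverse H\"older potentials everything becomes explicit, with no restriction $q\geq n/2$ or $n\geq3$.

\begin{corollary}\label{c1}
Let $V\in B_q$ for some $q>1$. Then
\begin{equation}\label{e2}
\|b\|_{\BMO_V}\sim\sup\Big\{\frac1{|Q|}\int_Q|b-b_Q|:\ \ell(Q)^2V_Q\leq1\Big\}.
\end{equation}
If this is finite, then $[b,R_1]$ and $[b,R_4]$ are bounded on $L^p$ for $1<p\leq q$, and $[b,R_2]$ is bounded for $1<p\leq2q$. Its finiteness is necessary and sufficient for the $L^p$ boundedness of $[b,R_3]$, where $1<p\leq\max(2q,\frac{nq}{n-q})$ if $q<n$, and $1<p<\infty$ if $q\geq n$. If $n\geq3$ and $q\geq n/2$, then $\BMO_V=\BMO_\infty(\rho)$.
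\end{corollary}

The range in Theorem \ref{t1}(i) cannot be enlarged in general. By Theorem \ref{t2}, the estimate for $j=1,2,3$ fails when $p>p_j$, even for bounded symbols. For $j=2,3$ it can fail at $p=2$, although $R_j$ is always bounded there. For $p\geq p_3$ we obtain only the necessary condition (ii). We claim no converse for $R_1$ and $R_2$, which vanish when $V=0$.

All our operators are real, so we work with real functions. Cubes have sides parallel to the axes, $\ell(Q)$ is the side length, and $KQ$ is the concentric dilate. We write $p'$ for the conjugate exponent and $M$ for the centered Hardy--Littlewood maximal operator. The positive constants $C,c$ may change from line to line, and $A\sim B$ means $cB\leq A\leq CB$. The standard harmonic analysis that we use is in \cite{GR}.

Section 2 contains the estimates of the semigroup. Section 3 proves the upper bounds. Section 4 proves the converse, Corollary \ref{c1} and the sharpness of the range.

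\section{Estimates of the semigroup}

Write $P_t=e^{-tL}$, $H_t=e^{t\Delta}$ and $P^*f=\sup_{t>0}|P_tf|$, where $P_tf(x)$ is taken to be smooth in $t$ for a.e.\ $x$. We use the following standard facts (see \cite{DA}). The space $C_c^\infty$ is dense in $\V$, so (\ref{e1}) extends to $u\in\V$. For $f\geq0$ we have $0\leq P_tf\leq H_tf$, and $P_tf$ decreases when $V$ increases. In particular $P^*f\leq Mf$, and $P_t1$ decreases in $t$.

The first lemma is close in spirit to the weak type estimates of \cite{OSS,CJLL}, which also combine the locality of the gradient with the $L^2$ isometry. There the exceptional set comes from an obstacle problem. We need it to be a level set of $P^*f$, and we achieve this by truncating the semigroup.

\begin{lemma}\label{l1}
Let $0\leq f\in L^1\cap L^\infty$ and $\eta>0$. Then
\begin{equation}\label{e3}
\int_{\{P^*f\leq\eta\}}|DL^{-1/2}f|^2\leq6\eta\|f\|_1.
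\end{equation}
If $R_1$ is bounded on $L^r$, $1<r<\infty$, then
\begin{equation}\label{e4}
\int_{\{Mf\leq\eta\}}(R_1f)^r\leq C\eta^{r-1}\|f\|_1.
\end{equation}
\end{lemma}

\begin{remark}\label{r1}
By (\ref{e3}), $R_2$ and $R_3$ are of weak type $(1,1)$ with a constant depending only on $n$. So their $L^p$ bounds, $1<p\leq2$, do not depend on $V$.
\end{remark}

We say that two sets $E,F$ of finite measure are \emph{$k$-separated by $b$} if, for some $\alpha\in\R$ and one choice of sign, $\pm b\leq\alpha$ on $E$ and $\pm b\geq\alpha+k$ on $F$.

\begin{lemma}\label{l2}
Let $E,F$ be $k$-separated by $b$, $k\geq1$. With constants depending only on $n$,\\
(a) if $\|b\|_{\BMO}\leq1$, then $\int_F(M\one_E)^2\leq Ce^{-ck}|E|$;\\
(b) if $\|b\|_{\Lambda_V}\leq1/2$, then $\int_F(P^*\one_E)^2\leq Ce^{-k}|E|$.
\end{lemma}

We also need a substitute for Shen's function $m(x,V)=1/\rho(x)$. The strength of $V$ near a cube is measured by the loss of mass
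$$\kappa(Q)=\frac1{|Q|}\int_Q\big(1-P_{\ell(Q)^2}1\big).$$
Given $0<\epsilon<1$ and $i\in\mathbb Z$, let $S_i$ be the union of all open cubes of side $2^i$ with $\kappa(Q)>\epsilon$. Put
$$m=m_\epsilon=\sup_i2^{-i}\one_{S_i}.$$
Part (a) below is an analogue of the capacitary Hardy inequality of \cite{CXYYZ}, whose proof also uses the killed heat semigroup.

\begin{lemma}\label{l3}
With constants depending only on $n$ and $\epsilon$,\\
(a) $\int m^2u^2\leq\sum_i4^{-i}\int_{S_i}u^2\leq C\|Du\|_2^2$ for $u\in\V$;\\
(b) $\sum_i\int_{S_i\cup S_{i+1}}P_{4^i}f\leq C\|f\|_1$ for $0\leq f\in L^1$;\\
(c) $m^2u+m|\nabla u|\leq C\{M(\Delta u)+M(Lu)\}$ a.e., if $0\leq u\in\mathrm{Dom}(L)\cap W^{2,p}$ for some $1<p<\infty$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l1}]
Take a smooth, concave, nondecreasing $\phi$ on $[0,\infty)$ with $\phi(s)=s$ for $s\leq\eta$ and $\phi(s)=2\eta$ for $s\geq3\eta$. Put $u_t=P_tf$, $w_t=\phi(u_t)$ and
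$$\sigma_t=-\phi''(u_t)|\nabla u_t|^2+V\{\phi(u_t)-u_t\phi'(u_t)\}\geq0.$$
For $t>0$ the map $t\mapsto w_t$ is continuous in $\V$ and $C^1$ in $L^2$. For bounded $\psi\in\V$ the chain rule gives
\begin{equation}\label{e5}
\langle\partial_tw_t,\psi\rangle=-\E(u_t,\phi'(u_t)\psi)=-\E(w_t,\psi)+\int\sigma_t\psi.
\end{equation}
Since $1-\phi'(u_t)\in\V$ and $w_t\leq u_t$,
$$\int\sigma_t\leq\E(u_t,1-\phi'(u_t))=-\frac d{dt}\int(u_t-w_t).$$
Hence $\int_0^\infty\|\sigma_t\|_1dt\leq\|f\|_1$. For $0<\theta<1$, two applications of (\ref{e5}) give
$$(1+\theta)\E(w_t,w_{\theta t})=-\frac d{dt}\langle w_t,w_{\theta t}\rangle+\int\sigma_tw_{\theta t}+\theta\int\sigma_{\theta t}w_t.$$
We have $0\leq w_t\leq2\eta$ and $\|w_t\|_1\leq\|f\|_1$. So the integral of each term on the right over any compact interval of $t>0$ is at most $2\eta\|f\|_1$. Therefore
\begin{align*}
\Big\|\int_{t_0}^{t_1}Dw_t\frac{dt}{\sqrt{\pi t}}\Big\|_2^2
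&=\frac2\pi\int_{t_0/t_1}^1\int_{t_0/\theta}^{t_1}\E(w_t,w_{\theta t})\,dt\,\frac{d\theta}{\sqrt\theta}\\
&\leq6\eta\|f\|_1\cdot\frac2\pi\int_0^1\frac{d\theta}{(1+\theta)\sqrt\theta}=6\eta\|f\|_1.
\end{align*}
On $\{P^*f\leq\eta\}$ we have $Dw_t=Du_t$. By the spectral theorem, $\int_{t_0}^{t_1}Du_t\,dt/\sqrt{\pi t}$ tends to $DL^{-1/2}f$ in $L^2$ as $t_0\to0$, $t_1\to\infty$. This proves (\ref{e3}).

For (\ref{e4}), let $\Omega=\{Mf>\eta\}$, $d(y)=\mathrm{dist}(y,\Omega^c)$, $B_y=B(y,d(y)/2)$ and
$$\tilde f=f\one_{\Omega^c}+\int_\Omega f(y)\frac{\one_{B_y}}{|B_y|}\,dy.$$
Then $\|\tilde f\|_1=\|f\|_1$. If $z\in B_y$, then $d(y)\sim d(z)$ and $y\in B(z^*,2d(z))$, where $z^*$ is a point of $\Omega^c$ nearest to $z$. Since $Mf(z^*)\leq\eta$, we get $\tilde f\leq C\eta$ a.e.

Let $\tau>0$, let $0\leq g\in L^2$ vanish on $\Omega$, and put $h=(L+\tau)^{-1}g\geq0$. Then $\Delta h=(V+\tau)h\geq0$ in $\Omega$, so $\int fh\leq\int\tilde fh$ by the mean value inequality. As $g$ is arbitrary, $(L+\tau)^{-1}f\leq(L+\tau)^{-1}\tilde f$ a.e.\ on $\Omega^c$. Thus $R_1f\leq R_1\tilde f$ there, and $\|R_1\tilde f\|_r^r\leq C\eta^{r-1}\|f\|_1$.
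\end{proof}

\begin{proof}[Proof of Lemma \ref{l2}]
We may assume $b\leq0$ on $E$ and $b\geq k$ on $F$. In case (a), the John--Nirenberg inequality makes $e^{cb}$ an $A_2$ weight with constant depending only on $n$. The boundedness of $M$ on $L^2(e^{cb})$ gives the claim.

For (b), put $a=\min(k,b_+)$. Then $\|\psi\nabla a\|_2\leq\frac12\|D\psi\|_2$ for $\psi\in\V$, so multiplication by a Lipschitz function of $a$ preserves $\V$. Let $u_t=P_t\one_E$ and $v_t=e^au_t$. As in Davies' method \cite{DA},
$$-\frac12\frac d{dt}\|v_t\|_2^2=\|Dv_t\|_2^2-\|v_t\nabla a\|_2^2\geq\frac34\|Dv_t\|_2^2.$$
Since $a=0$ on $E$, we get $\int_0^\infty\|Dv_t\|_2^2dt\leq|E|$.

Let $\zeta=(a-k+1)_+$. Then $\zeta=0$ on $E$, $\zeta=1$ on $F$, and $e^{-a}|\nabla\zeta|\leq e^{1-k}|\nabla a|$. For $\|g\|_2=1$, $0<s<t$ and $\psi_s=P_{t-s}g$,
\begin{align*}
\frac d{ds}\langle\zeta u_s,\psi_s\rangle&=\E(\zeta u_s,\psi_s)-\E(u_s,\zeta\psi_s)\\
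&=\int e^{-a}\nabla\zeta\cdot(v_s\nabla\psi_s-\psi_s\nabla v_s+v_s\psi_s\nabla a).
\end{align*}
Its modulus is at most $Ce^{-k}\|Dv_s\|_2\|D\psi_s\|_2$, and $\|D\psi_s\|_2\leq(t-s)^{-1/2}$. Integrating in $s=\theta t$ gives
$$t^{-1/2}\|\zeta u_t\|_2\leq Ce^{-k}\int_0^1\|Dv_{\theta t}\|_2\frac{d\theta}{\sqrt{1-\theta}}.$$
By Minkowski's inequality,
$$\Big(\int_0^\infty\!\!\int_Fu_t^2\,dx\frac{dt}t\Big)^{1/2}\leq Ce^{-k}|E|^{1/2}\int_0^1\frac{d\theta}{\sqrt{\theta(1-\theta)}}.$$
In particular $\inf_tu_t(x)=0$ for a.e.\ $x\in F$, and there $\sup_tu_t^2\leq2\int_0^\infty|u_t\partial_tu_t|\,dt$. We conclude by the Cauchy--Schwarz inequality, since $\int_0^\infty t\|\partial_tu_t\|_2^2dt=|E|/4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l3}]
Let $t=4^i$. We claim that, for $0\leq u\in L^p$, $1\leq p\leq\infty$,
\begin{equation}\label{e6}
H_{t/2}u\leq C(H_{3t}-P_{3t})u\quad\mbox{a.e. on }S_i.
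\end{equation}
Let $x\in Q$, where $\ell(Q)=2^i$ and $\kappa(Q)>\epsilon$. Choose $K=K(n,\epsilon)$ so that $H_t\one_{(KQ)^c}\leq\epsilon/2$ on $Q$. Then $\int_Q(H_t-P_t)\one_{KQ}\geq\epsilon|Q|/2$. The Gaussian formula gives $H_tu\geq cH_{t/2}u(x)$ on $KQ$, and $H_tg(x)\geq cg_Q$ for $g\geq0$. Since $H_t-P_t$ preserves positivity,
$$H_t(H_t-P_t)H_tu(x)\geq cH_{t/2}u(x).$$
This proves (\ref{e6}), because $P_{3t}u\leq H_tP_tH_tu$. It follows that, a.e.\ on $S_i$,
\begin{equation}\label{e7}
u+H_{t/2}u\leq C\{|u-H_{t/2}u|+|u-H_{3t}u|+|u-P_{3t}u|\}.
\end{equation}

For (a), we may replace $u$ by $|u|$. Square (\ref{e7}), integrate and sum. Then apply the spectral theorem for $-\Delta$ and for $L$, using $\sum_i4^{-i}(1-e^{-4^is})^2\leq Cs$ for $s\geq0$.

For (b), take $u=1$ in (\ref{e6}). This gives $\one_{S_i\cup S_{i+1}}\leq C(1-P_{15t}1)$. So the $i$-th term is at most $C(\|P_{4^i}f\|_1-\|P_{4^{i+2}}f\|_1)$, and the sum telescopes.

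For (c), let $G=M(\Delta u)+M(Lu)$. Integrating the two heat equations gives $|u-H_su|+|u-P_su|\leq sG$. Hence $u+H_{t/2}u\leq CtG$ on $S_i$, by (\ref{e7}). Since $|\nabla H_sg|\leq Cs^{-1/2}H_{2s}|g|$, we also have on $S_i$
$$|\nabla u|\leq|\nabla H_{t/4}u|+\int_0^{t/4}|\nabla H_s\Delta u|\,ds\leq Ct^{1/2}G.$$
Divide these two bounds by $t$ and $t^{1/2}$, and take the supremum over $i$.
\end{proof}

\section{Proof of main results}

We begin with a criterion for a general linear operator, scalar or vector valued, and then apply it to the $R_j$.

\begin{proposition}\label{p1}
Let $1<r_1<p<r_2<\infty$, and let $T$ be bounded on $L^{r_1}$ and $L^{r_2}$. Suppose that
\begin{equation}\label{e8}
\int_F|T\one_E|\leq Ce^{-ck}(|E|+|F|)
\end{equation}
whenever $k\geq1$ and $E,F$ are $k$-separated by $b$. Then $[b,T]$ is bounded on $L^p$. The bound depends only on the exponents, the two norms of $T$ and the constants in (\ref{e8}).
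\end{proposition}

\begin{proof}
The left side of (\ref{e8}) is also at most $C|E|^{1/r_\nu}|F|^{1/r_\nu'}$ for $\nu=1,2$. Fix $s\in(r_1,r_2)$. Take a weighted geometric mean of (\ref{e8}) with the bound for $\nu=1$ if $|E|\leq|F|$, and with the bound for $\nu=2$ otherwise. This gives
$$\int_F|T\one_E|\leq Ce^{-c_sk}|E|^{1/s}|F|^{1/s'},\qquad c_s>0.$$
Let $G_i=\{i\leq b<i+1\}$ and $T_{il}=\one_{G_i}T\one_{G_l}$. If $|i-l|\geq2$, the last estimate with $k=|i-l|-1$ shows that $T_{il}$ is of restricted weak type $(s,s)$ with constant $Ce^{-c_s|i-l|}$. Use one $s$ on each side of $p$. The Marcinkiewicz theorem for restricted weak type gives
$$\|T_{il}\|_{L^p\to L^p}\leq Ce^{-c|i-l|},$$
and this is trivial for $|i-l|\leq1$. Now
$$\one_{G_i}[b,T]\one_{G_l}=(b-l)T_{il}-T_{il}(b-l)$$
has norm at most $C(|i-l|+2)e^{-c|i-l|}$. Since the $G_i$ are disjoint, Young's inequality on $\mathbb Z$ finishes the proof.
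\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(i)]
By linearity and homogeneity we may treat the two parts of $b$ separately and normalize each.

Step 1. Let $j=2,3$, and let $\|b\|_{\BMO}\leq1$ or $\|b\|_{\Lambda_V}\leq1/2$. Let $E,F$ be $k$-separated by $b$. In both cases Lemma \ref{l2} gives $\int_F(P^*\one_E)^2\leq C\eta^4|E|$ with $\eta=e^{-ck}$. So $\Omega=\{P^*\one_E>\eta\}$ satisfies $|F\cap\Omega|\leq C\eta^2|E|$. Using (\ref{e3}) off $\Omega$ and the $L^2$ bound on $\Omega$, we get
$$\int_F|R_j\one_E|\leq(6\eta|E||F|)^{1/2}+|E|^{1/2}|F\cap\Omega|^{1/2}\leq C\eta^{1/2}(|E|+|F|).$$
Proposition \ref{p1} now proves (i) for $j=2,3$. By Remark \ref{r1}, the constant depends only on $n$ and $p$ when $p<2$.

Step 2. Let $j=1,4$ and $\|b\|_{\BMO}\leq1$. Choose $p<r<p_1$ and repeat Step 1 with $\Omega=\{M\one_E>\eta\}$. By (\ref{e4}) and Lemma \ref{l2}(a),
$$\int_FR_1\one_E\leq C\eta^{1/r'}|E|^{1/r}|F|^{1/r'}+C|E|^{1/r}(\eta^2|E|)^{1/r'}.$$
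Hence $[b,R_1]$ is bounded on $L^p$. With $Z=\nabla^2(-\Delta)^{-1}$ we have $[b,R_4]=[b,Z](I-R_1)-Z[b,R_1]$, and $[b,Z]$ is bounded by \cite{CRW}.

Step 3. To finish the cases $j=1,4$ we need a more regular decomposition. There is $\epsilon_0=\epsilon_0(n)$ such that every $b$ with $\|b\|_{\BMO_V}\leq1$ can be written as
\begin{equation}\label{e9}
b=\beta+a,\qquad\|\beta\|_{\BMO}\leq C,\quad|\nabla a|\leq Cm,\quad|\nabla^2a|\leq Cm^2,
\end{equation}
with $m=m_{\epsilon_0}$ and $a\in H^1_{loc}\cap W^{2,1}_{loc}$. This is proved in Section 4, and of the present proof it uses only Step 1. By Step 2 it remains to treat $a$.

Let $U_\tau=(L+\tau)^{-1}$, $\tau>0$. For $g\in L^p$, the function $v=U_\tau g$ satisfies $|Vv|\leq R_1|g|$ and $\|\tau v\|_p\leq\|g\|_p$. It solves $(-\Delta+V+\tau)v=g$ in distributions. By the Calder\'on--Zygmund inequality,
\begin{equation}\label{e10}
\|VU_\tau g\|_p+\|\nabla^2U_\tau g\|_p\leq C\|g\|_p
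\end{equation}
uniformly in $\tau$. It is the only solution with $v,Vv\in L^p$. Indeed, by Kato's inequality \cite{KA} the difference $w$ of two solutions satisfies $(-\Delta+\tau)|w|\leq0$, which forces $w=0$.

Assume first that $a$ is bounded. Let $0\leq f\in L^1\cap L^\infty$ and $u=U_\tau f$, so that $0\leq u\in\mathrm{Dom}(L)\cap W^{2,p}\cap L^\infty$. By Lemma \ref{l3}(c) and (\ref{e10}),
\begin{equation}\label{e11}
\|m^2u\|_p+\|m\nabla u\|_p\leq C\|f\|_p.
\end{equation}
Both $a$ and $u$ lie in $L^\infty\cap H^1_{loc}\cap W^{2,1}_{loc}$, so the Leibniz rule applies and gives
$$(-\Delta+V+\tau)(au)=af+g,\qquad g=-2\nabla a\cdot\nabla u-u\Delta a.$$
Here $\|g\|_p\leq C\|f\|_p$. By uniqueness $au-U_\tau(af)=U_\tau g$, whence
$$[a,VU_\tau]f=VU_\tau g,\qquad[a,\nabla^2U_\tau]f=\nabla^2U_\tau g-\{\nabla^2(au)-a\nabla^2u\}.$$
By (\ref{e9})--(\ref{e11}), both have $L^p$ norm at most $C\|f\|_p$.

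Now let $\tau\to0$. Strongly on $L^p$, we have $VU_\tau\to R_1$ by dominated convergence, and $\tau U_\tau\to0$ by comparison with $V=0$. Hence also $\nabla^2U_\tau\to R_4$. This bounds $[a,R_1]$ and $[a,R_4]$ independently of $\|a\|_\infty$. For unbounded $a$, apply the result to $N\sin(a/N)$, which obeys the derivative bounds in (\ref{e9}) uniformly in $N\geq1$. Then let $N\to\infty$ and use Fatou's lemma.
\end{proof}

\section{The Converse Result}

A function in $\BMO_V$ can be very large on a small set where $V$ is large. For this reason we measure oscillation by level sets and medians, as in \cite{ST}. Medians were used for lower bounds of classical commutators in \cite{LOR}. Let $\lambda=2^{-4n-2}$, and put
\begin{gather*}
\omega(b,Q)=\inf\big\{s>0:\ |\{x\in Q:|b(x)-c|>s\}|\leq\lambda|Q|\mbox{ for some }c\in\R\big\},\\
[b]_\epsilon=\sup\{\omega(b,Q):\kappa(Q)\leq\epsilon\}.
\end{gather*}
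The converse rests on two propositions.

\begin{proposition}\label{p2}
There is $\epsilon_0=\epsilon_0(n)\in(0,2^{-3n-1}]$ such that $[b]_{\epsilon_0}\leq C_n\mathcal N$ under the hypothesis of Theorem \ref{t1}(ii).
\end{proposition}

\begin{proposition}\label{p3}
Let $0<\epsilon\leq2^{-3n-1}$ and $[b]_\epsilon<1$. Then $b$ has a decomposition (\ref{e9}) with $m=m_\epsilon$ and $C=C(n,\epsilon)$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p2}]
We may assume that the component is $R=\partial_1L^{-1/2}$. Let $R^0=\partial_1(-\Delta)^{-1/2}$. Translations and dilations change $V$ but preserve $\kappa$ and $\mathcal N$. So it suffices to bound $\omega(b,Q)$ for $Q=(0,1)^n$, uniformly in $V$, when $\kappa(Q)$ is small. Put $d=\lambda/16$.

Step 1. Consider any sequence of triples $(V,E,F)$ with $E,F\subset Q$, $\mathrm{dist}(E,F)\geq d$ and $\kappa(Q)\to0$. We claim that
\begin{equation}\label{e12}
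\langle(R^0-R)\one_E,\one_F\rangle=\int_0^\infty\langle\partial_1(H_t-P_t)\one_E,\one_F\rangle\frac{dt}{\sqrt{\pi t}}\longrightarrow0.
\end{equation}
Let $f=\one_E$. The functions $\Phi(z)=\langle(e^{z\Delta}-e^{-zL})f,f\rangle$ are holomorphic and bounded by $2$ on $\mathrm{Re}\,z>0$. Also $0\leq\Phi(t)\leq\kappa(Q)$ for $0<t\leq1$. By Vitali's theorem, $\Phi$ and $\Phi'$ tend to $0$ locally uniformly. For $v=H_tf-P_tf$, the inequalities $0\leq P_tf\leq H_tf$ give $\|v\|_2^2\leq\Phi(2t)$. Moreover
\begin{align*}
\|\nabla v\|_2^2&=\|\nabla P_tf\|_2^2-\|\nabla H_tf\|_2^2-2\langle\Delta H_tf,v\rangle\\
&\leq\Phi'(2t)+2t^{-1}\Phi(2t)^{1/2}.
\end{align*}
So the integrand in (\ref{e12}) tends to $0$ for each $t$.

To dominate it, let $u=P_tf$. For $t\geq1$ we have $\|\nabla u\|_2\leq Ct^{-1/2}\|P_{t/2}f\|_2\leq Ct^{-1/2-n/4}$. For $t\leq1$ take $\zeta=(1-2\,\mathrm{dist}(\cdot,F)/d)_+$. The Gaussian bound gives $\|u\|_{L^2(\mathrm{supp}\,\zeta)}\leq Ct$, while $\|Lu\|_2\leq1/t$. Testing $Lu$ against $\zeta^2u$ yields
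$$\int_F|\nabla u|^2\leq\|\zeta\nabla u\|_2^2\leq2\|Lu\|_2\|\zeta u\|_2+4\|u\nabla\zeta\|_2^2\leq C.$$
The same bounds hold for $V=0$, so (\ref{e12}) follows by dominated convergence.

Step 2. Choose $\alpha\leq\alpha'$ such that, within $Q$,
$$|\{b<\alpha\}|\leq\tfrac\lambda2\leq|\{b\leq\alpha\}|,\qquad|\{b>\alpha'\}|\leq\tfrac\lambda2\leq|\{b\geq\alpha'\}|.$$
Then $\omega(b,Q)\leq\alpha'-\alpha$, and we may assume $\alpha<\alpha'$. Take subsets $E_0\subset\{b\leq\alpha\}$ and $F_0\subset\{b\geq\alpha'\}$ of $Q$, each of measure $4d$, on which $b$ is bounded.

Some hyperplane orthogonal to the $x_1$-axis bisects $E_0$, and one of its sides contains at least half of $F_0$. Let $F$ be the part of $F_0$ on that side at distance at least $d$ from the hyperplane. Let $E$ be the part of $E_0$ on the other side. Then $|E|,|F|\geq d$. The kernel $-c_n(x_1-y_1)|x-y|^{-n-1}$ of $R^0$ has constant sign and modulus at least $cd$ on $F\times E$. By Step 1, there are $\epsilon_0,c_0>0$ depending only on $n$ such that
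$$|\langle R\one_E,\one_F\rangle|\geq c_0\quad\mbox{whenever }\kappa(Q)\leq\epsilon_0.$$

Step 3. We use the classical device for solving Sylvester's equation. Let $h(s)=\langle R(e^{sb}\one_E),e^{-sb}\one_F\rangle$ for $s\geq0$. Then $|h(s)|\leq e^{-s(\alpha'-\alpha)}$ and
$$|h'(s)|=|\langle[b,R](e^{sb}\one_E),e^{-sb}\one_F\rangle|\leq\mathcal Ne^{-s(\alpha'-\alpha)}.$$
Integrating over $(0,\infty)$ gives $c_0\leq|h(0)|\leq\mathcal N/(\alpha'-\alpha)$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p3}]
Let $\D_i$ be the dyadic cubes of side $2^i$, and let $c_Q$ be a median of $b$ on $Q$. Call a dyadic cube \emph{good} if $\kappa(8Q)\leq\epsilon$, and \emph{bad} otherwise. The function $\beta$ will collect the increments of $b$ over the good cubes.

Step 1. Let $Q\in\D_i$ be good. For some $c$, we have $|b-c|\leq1$ on $8Q$ outside a set of measure at most $2^{-n-2}|Q|$. Hence $|c_{Q'}-c|\leq1$ for all $Q'\in\D_i\cup\D_{i-1}$ contained in $8Q$. For these $Q'$,
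\begin{equation}\label{e13}
|c_{Q'}-c_Q|\leq2,\qquad\mbox{and also}\quad|\{x\in Q:|b-c_Q|>2\}|\leq|Q|/4.
\end{equation}
Call a dyadic $Q'\subset Q$ accessible if all dyadic cubes from $Q'$ up to $Q$ are good. Put $g_Q=\sup|c_{Q'}-c_Q|\one_{Q'}$, the supremum being over the accessible cubes.

Let $Q_\nu$ be the maximal accessible cubes with $|c_{Q_\nu}-c_Q|>2$. At least half of each $Q_\nu$ lies in $\{|b-c_Q|>2\}$, so $\sum|Q_\nu|\leq|Q|/2$. By maximality and (\ref{e13}) for the parent of $Q_\nu$, we have $|c_{Q_\nu}-c_Q|\leq4$. Thus $g_Q\leq4\one_Q+\sum g_{Q_\nu}$, and iteration gives
\begin{equation}\label{e14}
\int g_Q\leq8|Q|.
\end{equation}
For bad $Q$ we put $g_Q=0$.

Step 2. Take smooth partitions of unity $\{\varphi_Q\}_{Q\in\D_i}$, where $\varphi_Q\geq0$ is positive on $Q$, is supported inside $2Q$, and satisfies $|\partial^\gamma\varphi_Q|\leq C2^{-i|\gamma|}$ for $|\gamma|\leq2$. Let $\chi_i$ be the sum of $\varphi_Q$ over the good $Q\in\D_i$. Then $1-\chi_i$ is supported in $S_{i+3}$.

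Call $Q\in\D_i$ \emph{regular} if $\chi_i\equiv1$ on $Q$. Regular cubes are good. Call $Q$ a \emph{transition cube} if $\chi_i\not\equiv0$ on $Q$ and either $Q$ or its parent fails to be regular. We claim that, for every dyadic $Q_0$,
\begin{equation}\label{e15}
\sum_{Q\subset Q_0,\ Q\ \mathrm{transition}}|Q|\leq C|Q_0|.
\end{equation}
Let $Q\in\D_i$ be a transition cube in $Q_0$. Either $Q$ or its parent meets the double of a bad cube of its own size, so $Q\subset S_{i+3}\cup S_{i+4}$. Also $Q\subset8Q'$ for some good $Q'\in\D_i$, so
$$\int_Q(1-P_{4^{i+3}}1)\leq8^n\epsilon|Q|\leq|Q|/2.$$
Choose $K=K(n)$ so that $H_t\one_{(KQ_0)^c}\leq1/4$ on $Q_0$ for $t\leq64\ell(Q_0)^2$. Then $\int_QP_{4^{i+3}}\one_{KQ_0}\geq|Q|/4$. Summing over $Q$ and applying Lemma \ref{l3}(b) proves (\ref{e15}).

Step 3. By Lemma \ref{l3}(a), $m\in L^2_{loc}$, and $4^N|S_{4-N}\cap B|\to0$ as $N\to\infty$ for every ball $B$. So we can choose $1\leq A_N\to\infty$ slowly enough that
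$$e_N=A_N2^N\one_{S_{4-N}}+2^{-N}\longrightarrow0\quad\mbox{in }L^2_{loc}.$$
Fix $N$, let $\tilde c_Q=\max(-A_N,\min(c_Q,A_N))$, and put
\begin{gather*}
b_i=\sum_{Q\in\D_i}\tilde c_Q\varphi_Q,\qquad d_i=b_{i-1}-b_i,\\
\beta_N=\sum_{-N<i\leq N}\chi_id_i,\qquad a_N=b_{-N}-\beta_N.
\end{gather*}
Truncation does not increase differences. So if $Q\in\D_i$ is good, $l\in\{i-1,i\}$ and $|\gamma|=1,2$, then (\ref{e13}) gives
\begin{equation}\label{e16}
|b_l-\tilde c_Q|\leq2,\qquad|\partial^\gamma b_l|\leq C2^{-i|\gamma|}\qquad\mbox{on }2Q.
\end{equation}
In particular $|\chi_id_i|\leq4$ and $|\nabla(\chi_id_i)|\leq C2^{-i}$ everywhere.

We now show that $\|\beta_N\|_{\BMO}\leq C$. Let $Q_0\in\D_J$ with $J\leq N$, let $x\in Q_0$, and let $Q^i\in\D_i$ contain $x$. Group the indices $-N<i\leq J$ for which $Q^i$ is regular into maximal runs $i_1\leq i\leq i_2$. The top cube $Q^{i_2}$ of a run is $Q_0$ or a transition cube. The sum of $\chi_id_i(x)$ over the run equals $b_{i_1-1}(x)-b_{i_2}(x)$, and by (\ref{e16}) its modulus is at most $4+g_{Q^{i_2}}(x)$. Every other nonzero term belongs to a transition cube. Hence, by (\ref{e14}) and (\ref{e15}),
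\begin{equation}\label{e17}
\int_{Q_0}\Big|\sum_{-N<i\leq J}\chi_id_i\Big|\leq\sum_Q\int_Q(4+g_Q)\leq C|Q_0|,
\end{equation}
where $Q$ runs over $Q_0$ and its transition subcubes.

Now take any cube $Q$, with $2^{J-1}<\ell(Q)\leq2^J$. Cover it by cubes of $\D_{\min(J,N)}$. By (\ref{e17}), the part of $\beta_N$ with $i\leq J$ has $L^1(Q)$ norm at most $C|Q|$. The part with $i>J$ has gradient at most $C2^{-J}$. This proves the $\BMO$ bound.

Step 4. For $|\gamma|=1,2$, summation by parts gives
\begin{align*}
\partial^\gamma a_N={}&(1-\chi_{1-N})\partial^\gamma b_{-N}+\chi_N\partial^\gamma b_N+\sum_{|i|<N}(\chi_i-\chi_{i+1})\partial^\gamma b_i\\
&-\sum_{-N<i\leq N}\{\partial^\gamma(\chi_id_i)-\chi_i\partial^\gamma d_i\}.
\end{align*}
The first two terms are bounded by $Ce_N^{|\gamma|}$. Where $\chi_i\neq\chi_{i+1}$, one of the two differs from $0$ and one differs from $1$. So (\ref{e16}) applies there, and the point lies in $S_{i+3}\cup S_{i+4}$. The same holds wherever a derivative of $\chi_i$ is nonzero. Thus the $i$-th term of each sum is bounded by $C2^{-i|\gamma|}\one_{S_{i+3}\cup S_{i+4}}$. Summing a geometric series, we get
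$$|\partial^\gamma a_N|\leq C(m+e_N)^{|\gamma|}.$$

Move a constant from $a_N$ to $\beta_N$ so that $a_N$ has mean zero on the unit cube. A subsequence then converges to some $a$, weakly in $H^1_{loc}$ and a.e. For test functions $\psi$ we obtain $|\langle\partial^\gamma a,\psi\rangle|\leq C\int m^{|\gamma|}|\psi|$. So $a\in W^{2,1}_{loc}$, and $a$ satisfies the bounds in (\ref{e9}).

Finally, $a_N+\beta_N=b_{-N}$ tends to $b$ at every point of approximate continuity of $b$, hence a.e. Therefore $\beta_N\to b-a$ a.e.\ along the subsequence. Fatou's lemma, applied to $\int_Q\int_Q|\beta_N(x)-\beta_N(y)|\,dx\,dy$, gives $\|b-a\|_{\BMO}\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(ii) and of (\ref{e9})]
By Lemma \ref{l3}(a), the function $a$ given by Proposition \ref{p3} satisfies $\|a\|_{\Lambda_V}\leq C$. By homogeneity,
\begin{equation}\label{e18}
\|b\|_{\BMO_V}\leq C(n,\epsilon)[b]_\epsilon,\qquad0<\epsilon\leq2^{-3n-1}.
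\end{equation}
Together with Proposition \ref{p2}, this proves (ii).

If $\|b\|_{\BMO_V}\leq1$, then Step 1 in Section 3 bounds $[b,R_3]$ on $L^{3/2}$ by $C_n$. Propositions \ref{p2} and \ref{p3} then give (\ref{e9}). The proof of Theorem \ref{t1} is now complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Test (\ref{e1}) with a bump function equal to $1$ on $Q$ and supported in $2Q$, and apply the Poincar\'e inequality. For any $V$ this gives
\begin{equation}\label{e19}
\frac1{|Q|}\int_Q|b-b_Q|\leq C\big(1+\ell(Q)^2V_{2Q}\big)^{1/2}\|b\|_{\BMO_V}.
\end{equation}
Since $V\,dx$ is doubling, one half of (\ref{e2}) follows.

For the other half, note that $\omega(b,Q)\leq(\lambda|Q|)^{-1}\int_Q|b-b_Q|$. By (\ref{e18}) with a small $\epsilon$, it suffices to show that $\ell(Q)^2V_Q>1$ implies $\kappa(Q)\geq c$. Rescale so that $\ell(Q)=1$, and let $G=\{x\in Q:V\geq V_Q/2\}$. Then $V_Q/2\leq\int_GV\leq C|G|^{1/q'}V_Q$, so $|G|\geq c$. Since $V\geq W:=\frac12\one_G$,
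$$1-P_11\geq1-e^{\Delta-W}1=\int_0^1e^{s(\Delta-W)}W\,ds\geq e^{-1/2}\int_0^1H_sW\,ds.$$
As $H_s\one_Q\geq c$ on $Q$ for $s\leq1$, integration over $Q$ gives $\kappa(Q)\geq c$. This proves (\ref{e2}). The ranges of $p$ follow from Theorems \ref{tA} and \ref{t1}.

Let $n\geq3$ and $q\geq n/2$, and put $\Psi(x,r)=r^{2-n}\int_{B(x,r)}V$. It is known (\cite{SH}, \cite[Section 2]{GLP}) that, for some $N,\delta>0$ and all $0<r<s$,
$$\Psi(x,r)\leq C(1+r/\rho(x))^N,\qquad\Psi(x,r)\leq C(r/s)^\delta\Psi(x,s).$$
The first bound and (\ref{e19}) give $\BMO_V\subset\BMO_\infty(\rho)$. By the second, a cube with center $x$ and $\ell(Q)^2V_Q\leq1$ has $\ell(Q)\leq C\rho(x)$. So (\ref{e2}) gives the reverse inclusion.
\end{proof}

\begin{remark}
For $V\equiv1$ every Lipschitz function lies in $\Lambda_V$, which explains the example $b=x_j$ of \cite{GLP}. If $V^{1/2}(-\Delta)^{-1/2}$ is bounded on $L^2$, then $\Lambda_V=\Lambda_0$, and $\Lambda_0\subset\BMO$ by (\ref{e19}). Thus the converse theorem of \cite{GLP} holds without its additional hypothesis on $[b,(-\Delta)^{1/2}L^{-1/2}]$.
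\end{remark}

We end with the sharpness of the range. The bound for $\BMO$ symbols and general $V$ has been announced with $p=2$ included \cite{FI}. Part (ii) below shows that this endpoint has to be left out.

\begin{theorem}\label{t2}
(i) Let $j\in\{1,2,3\}$ and $1<p<\infty$. If $[b,R_j]$ is bounded on $L^p$ for every $b\in L^\infty$, then so is $R_j$. In particular $p\leq p_j$.\\
(ii) For every $n\geq2$ there are $0\leq V\in L^1_{loc}$ and $b\in\BMO$ such that neither $[b,R_2]$ nor $[b,R_3]$ is bounded on $L^2$.
\end{theorem}

\begin{proof}
(i) The uniform boundedness principle gives $\|[b,R_j]\|_{L^p\to L^p}\leq C\|b\|_\infty$. Let $f,g$ have bounded support and be constant on the cubes of some $\D_i$. Let $b$ take independent random signs on these cubes. Then
$$\langle R_jf,g\rangle=\mathbb E\langle[b,R_j]f,bg\rangle+\sum_{Q\in\D_i}f_Q\,g_Q\cdot\int_QR_j\one_Q.$$
Since $R_j$ is a contraction on $L^1$ or on $L^2$, we have $|\int_QR_j\one_Q|\leq|Q|$. Hence $|\langle R_jf,g\rangle|\leq(C+1)\|f\|_p\|g\|_{p'}$, and (i) follows by density.

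(ii) Write $x=(x',x'')\in\R^2\times\R^{n-2}$, $s=|x'|$ and $\tau=\log(1/s)$. Put
$$V=\tfrac34s^{-2}\tau^{-2}\one_{\{s<1/2\}},\qquad w=\tau^{-1/2}.$$
Then $V\in L^1_{loc}$ and $|\nabla w|=\frac12s^{-1}\tau^{-3/2}$. We have $\Delta w=Vw$ in $\{s<1/2\}$ in the sense of distributions, because $s|\nabla w|\to0$ as $s\to0$.

Let $u=\zeta(x')\xi(x'')w$, where $\zeta,\xi$ are test functions equal to $1$ near the origin and $\mathrm{supp}\,\zeta\subset\{s<1/2\}$. (Omit $\xi$ if $n=2$.) Then $u\in\V\cap L^\infty$, and $-\Delta u+Vu$ is bounded with compact support. So $u\in\mathrm{Dom}(L)$ and $\|u-P_tu\|_\infty\leq C\min(t,1)$. It follows that
$$f=L^{1/2}u=\frac1{2\sqrt\pi}\int_0^\infty(u-P_tu)\frac{dt}{t^{3/2}}\in L^2\cap L^\infty.$$
Take $b=\psi\log|x'|$, where $\psi\in C_c^\infty(\R^n)$ equals $1$ near the origin. Then $b\in\BMO$ and $bf\in L^2$. If $[b,R_j]$ were bounded on $L^2$, we would get $bR_jf\in L^2$. But near the origin
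$$|bR_3f|=|b\nabla u|\sim s^{-1}\tau^{-1/2},\qquad|bR_2f|=|b|V^{1/2}u\sim s^{-1}\tau^{-1/2}.$$
Neither is square integrable there, since $\int_0^\delta\frac{ds}{s\log(1/s)}=\infty$ for $0<\delta<1$.
\end{proof}

\end{document}
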